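\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Entropy Characterization for Partially Ordered Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We study the entropy characterization problem of Csisz\'ar, K\"orner and Marton, which asks how much information a function of a memoryless source can carry about the outputs of several channels. Its single-letter solution is known for two channels. We solve it for any number of channels, provided that each channel is incomparable with at most one other in the degradation order. The solution is a layered formula, and the condition on the order is exact: for every other partial order, no fixed number of letters of this formula suffices. We also solve the one-sided problem for two degraded chains that have no relation to each other. As a consequence, we obtain the capacity region of a class of broadcast channels with degraded message sets and any number of receivers.
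\end{abstract}

\section{Problem Statement and the Result}
The entropy characterization problem grew out of the work of Ahlswede, G\'acs and K\"orner \cite{AGK} and of K\"orner and Marton \cite{KMimages}. An encoder forms an arbitrary function of a memoryless source, and the source is also fed into several channels. The question is which tuples of conditional entropies of the channel outputs, given the function, can occur. Csisz\'ar and K\"orner showed that source networks with one helper reduce to this question \cite{CKnetworks}. For two channels, together with the source itself, a single-letter answer was found by Csisz\'ar, K\"orner and Marton \cite[Chapter 15]{CKbook}. K\"orner later put this answer in a symmetric form and gave an inner bound for more channels \cite{OPEC}. Beyond two channels the problem has remained open; see the discussion in \cite{GW}. In this paper, we determine exactly which degradation orders guarantee that layered coding is optimal, and we solve the problem for all of these orders.

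All alphabets are finite and all logarithms are natural. We use the same letter for a memoryless channel and for its output. We write $V\preceq W$ if the channel $V$ is a stochastically degraded version of the channel $W$.

Let $X^n$ be i.i.d.\ with distribution $P$ on $\mathcal X$. Let $\Pi$ be a finite partially ordered set, and let $Y_s$, $s\in\Pi$, be channels with input $X$. The channels are \emph{ordered by} $\Pi$ if $Y_s\preceq Y_t$ whenever $s\le t$. Let $\mathcal I$ be the closure of the set of vectors $\iota$ with coordinates
\begin{equation}
\iota(Y_s)=\frac1n I(f(X^n);Y_s^n),\qquad s\in\Pi \label{def}
\end{equation}
over all $n$ and all functions $f$ on $\mathcal X^n$. Since $\frac1nH(Y_s^n|f(X^n))=H(Y_s)-\iota(Y_s)$, the entropy characterization problem is to determine $\mathcal I$. The quantity $\frac1nH(X^n|f(X^n))$ is included by adding the noiseless channel as the largest element of $\Pi$.

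A \emph{chain of auxiliaries} is a tuple $(U_1,\dots,U_L)$ such that
\begin{equation}
U_1\to U_2\to\cdots\to U_L\to X\to Y_s
\end{equation}
is a Markov chain for every $s$. Such a chain and numbers $\rho_1,\dots,\rho_L\ge0$ define the \emph{layered vector}
\begin{equation}
\iota(Y_s)=\max\Big\{0,\ \max_{1\le m\le L}\big[I(U_m;Y_s)-\rho_m\big]\Big\},\qquad s\in\Pi \label{layer}
\end{equation}
Let $\mathcal L_1$ be the closed convex hull of all layered vectors, with $L$ arbitrary. Let $\mathcal L_q$ be the same set for the source $X^q$ and the channels $Y_s^q$, scaled by $1/q$. We will see that $\mathcal L_q\subseteq\mathcal I$ for all $q$. The union of the sets $\mathcal L_q$ is dense in $\mathcal I$, because we may take $U_1=f(X^q)$ and $\rho_1=0$.

We call $\Pi$ a \emph{ladder} if each element is incomparable with at most one other. If two elements of a ladder are incomparable, then any third element is comparable with both and cannot lie between them, so it is above both or below both. Hence a ladder splits into \emph{levels} $\Pi_1,\dots,\Pi_L$, each with one or two elements, such that every element of $\Pi_m$ is below every element of $\Pi_{m+1}$. Our main result is the following.

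\begin{Theo}\label{main}
(a) Suppose that the channels are ordered by a ladder with levels $\Pi_1,\dots,\Pi_L$. Then $\mathcal I=\mathcal L_1$. Explicitly, $\iota\in\mathcal I$ if and only if
\begin{align}
\iota(Y_s)&=I(U_m;Y_s)-\rho_m &&\text{for all $m$ and all } s\in\Pi_m\label{a1}\\
\iota(Y_s)&\ge I(U_m;Y_s)-\rho_m &&\text{for all $m$ and all } s\in\Pi\label{a2}\\
\iota(Y_s)&\ge0 &&\text{for all } s\in\Pi\label{a3}
\end{align}
for some chain of auxiliaries $(U_1,\dots,U_L)$ and some $\rho_1,\dots,\rho_L\ge0$.

(b) Suppose that $\Pi$ is not a ladder. Then for every $q$ there are channels ordered by $\Pi$, with $X$ uniform on four letters, for which $\mathcal L_q\ne\mathcal I$.
\end{Theo}

In applications, one often wants the information to be small at some outputs and large at the others. In this one-sided problem, no relation between the two groups of channels is needed.

\begin{Theo}\label{two}
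Let $Y_1\preceq\cdots\preceq Y_K$ and $Z_1\preceq\cdots\preceq Z_J$. There is a vector $\iota\in\mathcal I$ with $\iota(Y_k)\le\alpha_k$ and $\iota(Z_j)\ge\beta_j$ for all $k,j$ if and only if
\begin{align}
\alpha_k&\ge0\label{b1}\\
\beta_j&\le I(U_j;Z_j)\label{b2}\\
\beta_j-\alpha_k&\le I(U_j;Z_j)-I(U_j;Y_k)\label{b3}
\end{align}
for all $k,j$, for some chain of auxiliaries $(U_1,\dots,U_J)$.
\end{Theo}

The proof of Theorem \ref{two} also settles a channel coding problem. Consider a broadcast channel with outputs $Y_1\preceq\cdots\preceq Y_K$ and $Z_1\preceq\cdots\preceq Z_J$. The transmitter has independent uniform messages $M_0$ and $M_1$ of rates $R_0$ and $R_1$. Each receiver $Z_j$ must decode $M_0$, and each receiver $Y_k$ must decode $(M_0,M_1)$. In addition, the transmitter has a private noiseless link of rate $c_j$ to receiver $Z_j$ and one of rate $d_k$ to receiver $Y_k$. A link of rate $c$ carries any function of the messages with at most $\lceil e^{nc}\rceil$ values. The link rates are arbitrary, so a receiver with a worse channel may have a better link. The capacity region is the closure of the set of rate pairs achievable with vanishing average probability of error.

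\begin{Theo}\label{bc}
The capacity region of this broadcast channel is the set of nonnegative pairs $(R_0,R_1)$ such that
\begin{align}
R_0&\le c_j+I(U_j;Z_j)\label{c1}\\
R_0+R_1&\le c_j+d_k+I(U_j;Z_j)+I(X;Y_k|U_j)\label{c2}\\
R_0+R_1&\le d_k+I(X;Y_k)\label{c3}
\end{align}
for all $k,j$, for some input distribution and some chain of auxiliaries $(U_1,\dots,U_J)$.
\end{Theo}

In Theorems \ref{main}(a), \ref{two} and \ref{bc}, if there are $L$ auxiliaries and $D$ channels, it suffices to take
\begin{equation}
|\mathcal U_m|\le(|\mathcal X|+LD)^m,\qquad m=1,\dots,L\label{card}
\end{equation}

\section{The Achievability}
We first show that $\mathcal L_q\subseteq\mathcal I$ for arbitrary channels. It is enough to treat $q=1$, since a block of $q$ letters may be regarded as one letter. The set $\mathcal I$ is convex by time sharing. Thus, we only need to achieve the vector (\ref{layer}). The following standard fact allows the encoder to be random.

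\begin{Lem}\label{random}
If $F\to X^n\to Y_s^n$ for all $s$, then the vector with coordinates $\frac1nI(F;Y_s^n)$ belongs to $\mathcal I$.
\end{Lem}

\emph{Proof}: Regarding $X^n$ as one letter, we may assume $n=1$ and write $F=U$. By the covering lemma \cite[Lemma 3.3]{EGK}, for $\delta>0$ and large $N$ there is a map $f:\mathcal X^N\to\mathcal U^N$ with at most $e^{N(I(U;X)+\delta)}$ values, such that the joint type of $(f(X^N),X^N)$ is within $\delta$ of $p(u,x)$ with probability at least $1-\delta$. Let $T$ be an independent uniform index, and let $\hat U$ be the $T$-th letter of $f(X^N)$. As $\delta\to0$, the law of $(\hat U,X_T,Y_{s,T})$ tends to that of $(U,X,Y_s)$. Since the pairs $(X_i,Y_{s,i})$ are i.i.d., we have
\begin{equation}
I(f;Y_s^N)\ge NI(\hat U;Y_{s,T}),\qquad I(f;X^N|Y_s^N)\ge NI(\hat U;X_T|Y_{s,T})
\end{equation}
The two left hand sides add up to $H(f)\le N(I(U;Y_s)+I(U;X|Y_s)+\delta)$. Therefore $\frac1NI(f;Y_s^N)\to I(U;Y_s)$ for every $s$. \hfill$\Box$

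\medskip
Fix a chain $(U_1,\dots,U_L)$ and numbers $\rho_m\ge0$, and set $\rho_0=0$. Append to each $U_m$ a fresh independent uniform random variable of entropy at least $\rho_m$. Let $S_m$ consist of the first $m$ of these enlarged variables, with $S_0$ constant. Then $I(S_m;Y_s)=I(U_m;Y_s)$, and
\begin{equation}
b_m\triangleq H(S_m|S_{m-1})-\rho_m+\rho_{m-1}\ge0
\end{equation}
We write $b_{>m}=\sum_{l>m}b_l$. Note that
\begin{equation}
H(S_m)+b_{>m}=b_{>0}+\rho_m,\qquad m=0,\dots,L\label{tel}
\end{equation}

\emph{Random binning}: For $m=1,\dots,L$, assign to each possible value of $S_m^n$ an independent uniform bin index in $\{1,\dots,\lceil e^{nb_m}\rceil\}$. Let $\Phi$ denote the collection of these assignments.

\emph{Encoding}: Given $X^n$, generate $S_L^n$ memorylessly. Let $G$ be the tuple of the bin indices of $S_1^n,\dots,S_L^n$, and let $F=(G,\Phi)$.

\emph{Evaluation}: Let $Y$ be any of the channels, or the constant channel. The first $m$ bin indices are functions of $(S_m^n,\Phi)$. Hence, for every $m$,
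\begin{equation}
H(G|Y^n,\Phi)\le n\big(H(S_m|Y)+b_{>m}\big)+L\ln2\label{up}
\end{equation}
Next, suppose that two values of $S_L^n$ agree in $S_m^n$ but not in $S_{m+1}^n$. Then they receive the same $G$ with probability at most $e^{-nb_{>m}}$. Therefore, given $(S_L^n,Y^n)$, the expectation over $\Phi$ of $p(G|Y^n,\Phi)$ is at most $\sum_{m=0}^Lp(S_m^n|Y^n)e^{-nb_{>m}}$. By Jensen's inequality,
\begin{equation}
H(G|Y^n,\Phi)\ge E\Big[\min_{0\le m\le L}\big(-\ln p(S_m^n|Y^n)+nb_{>m}\big)\Big]-\ln(L+1)\label{low}
\end{equation}
From (\ref{tel}), (\ref{up}), (\ref{low}) and the law of large numbers in $L^1$, we have
\begin{equation}
\frac1nH(G|Y^n,\Phi)\to\min_{0\le m\le L}\big[H(S_m|Y)+b_{>m}\big]=b_{>0}-\max_{0\le m\le L}\big[I(S_m;Y)-\rho_m\big]
\end{equation}
For the constant channel, this limit is $b_{>0}$. Since $I(F;Y_s^n)=H(G|\Phi)-H(G|Y_s^n,\Phi)$, the vector with coordinates $\frac1nI(F;Y_s^n)$ tends to (\ref{layer}). By Lemma \ref{random}, the vector (\ref{layer}) belongs to $\mathcal I$.

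Conditions (\ref{a1})--(\ref{a3}) imply that $\iota$ is a layered vector. This proves their sufficiency. For Theorem \ref{two}, take $\rho_j=I(U_j;Z_j)-\beta_j$, which is nonnegative by (\ref{b2}). The resulting layered vector has $\iota(Z_j)\ge\beta_j$, and it has $\iota(Y_k)\le\alpha_k$ by (\ref{b1}) and (\ref{b3}).

\medskip
We now turn to Theorem \ref{bc}. If $R_0>0$, then by decreasing $R_0$ slightly we may assume that (\ref{c1})--(\ref{c3}) are strict. For a small $\gamma>0$, let $\rho_0=0$ and
\begin{equation}
\rho_j=\min_{l\ge j}\big[c_l+I(U_l;Z_l)-R_0\big]-\gamma,\qquad j=1,\dots,J
\end{equation}
These numbers are positive and nondecreasing. Since $I(X;Y_k|U_l)\le I(X;Y_k|U_j)$ for $l\ge j$, we have
\begin{align}
R_0+\rho_j&<c_j+I(U_j;Z_j),&& j=1,\dots,J\label{e1}\\
R_1&<d_k+\rho_j+I(X;Y_k|U_j),&& j=0,\dots,J\label{e2}
\end{align}
where $U_0$ is constant and the case $j=0$ follows from (\ref{c3}).

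\emph{Random codebook generation}: Give each $m_1$ independent uniform labels $t_1,\dots,t_J$, where $t_j$ takes $\lceil e^{n(\rho_j-\rho_{j-1})}\rceil$ values. Generate codewords $u_j^n(m_0,t_1,\dots,t_j)$ successively, each according to $p(u_j|u_{j-1})$ on top of its predecessor. Generate $x^n(m_0,m_1)$ according to $p(x|u_J)$ on top of the codeword $u_J^n$ selected by $m_0$ and the labels of $m_1$.

\emph{Encoding at the transmitter}: Send $x^n(M_0,M_1)$. Send a random bin index of $M_0$ on the link to $Z_j$, and a random bin index of $(M_0,M_1)$ on the link to $Y_k$.

\emph{Decoding}: Receiver $Z_j$ seeks the unique $m_0$ in its bin for which some codeword $u_j^n(m_0,\cdot)$ is jointly typical with $Z_j^n$. Receiver $Y_k$ seeks the unique pair in its bin whose codewords are jointly typical with $Y_k^n$.

\emph{Probability of error}: The transmitted codewords are jointly typical with the outputs with probability tending to one. Let $\delta$ be the usual slack in the joint typicality lemma. The expected number of wrong candidates is bounded as follows, up to constant factors.
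\begin{itemize}
\item At $Z_j$, it is at most $e^{n(R_0+\rho_j-c_j-I(U_j;Z_j)+\delta)}$.
\item At $Y_k$, for pairs with a wrong $m_0$, it is at most $e^{n(R_0+R_1-d_k-I(X;Y_k)+\delta)}$.
\item At $Y_k$, consider pairs with the correct $m_0$ that share exactly the first $j$ labels with $M_1$. A given $m_1$ does so with probability at most $e^{-n\rho_j}$. The bound is therefore $e^{n(R_1-\rho_j-d_k-I(X;Y_k|U_j)+\delta)}$.
\end{itemize}
For small $\delta$, these vanish by (\ref{e1}), (\ref{c3}) and (\ref{e2}), respectively. If $R_0=0$, the same code without the layers achieves (\ref{c3}).

\section{The Converse}
Let $(F,X^n)$ have an arbitrary joint distribution, and let all channels act memorylessly on $X^n$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and let $X=X_T$. Single-letter quantities refer to this input. For channels $V$ and $W$, define
\begin{equation}
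\iota(V)\triangleq H(V)-\frac1nH(V^n|F),\qquad U[V,W]\triangleq(T,F,V^{T-1},W_{T+1}^n)
\end{equation}
For i.i.d.\ $X^n$ and $F=f(X^n)$, this agrees with (\ref{def}). We denote the constant channel by $\emptyset$, so that $\iota(\emptyset)=0$. Given $X$, the variable $U[V,W]$ is independent of the outputs at time $T$.

We use three facts. The first is the sum identity of \cite{KMimages} and \cite[Lemma 7]{CKconf}. We have
\begin{align}
H(V^n|F)-H(W^n|F)&=\sum_{i=1}^n\big[H(V^i,W_{i+1}^n|F)-H(V^{i-1},W_i^n|F)\big]\nonumber\\
&=\sum_{i=1}^n\big[H(V_i|F,V^{i-1},W_{i+1}^n)-H(W_i|F,V^{i-1},W_{i+1}^n)\big]
\end{align}
which gives
\begin{equation}
\iota(V)-\iota(W)=I(U[V,W];V)-I(U[V,W];W)\label{id}
\end{equation}
In particular, $\iota(V)=I(U[V,\emptyset];V)\ge0$.

Secondly, if $V\preceq V'$ and $W\preceq W'$, then $U[V,W]$ can be generated from $U[V',W']$ by degrading its letters. Thus, we may assume
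\begin{equation}
U[V,W]\to U[V',W']\to X\label{nest}
\end{equation}
In the same way, any sequence of pairs that is nondecreasing in both entries gives a chain of auxiliaries.

Thirdly, suppose $U\to U'\to X$ and $V\preceq W$. Data processing gives $I(U';V|U)\le I(U';W|U)$, i.e.,
\begin{equation}
I(U';V)-I(U;V)\le I(U';W)-I(U;W)\label{mono}
\end{equation}

\medskip
\emph{Proof of Theorem \ref{main}(a)}: Let $V_m$ and $W_m$ be the channels of level $m$, with $V_m=W_m$ if the level has one element. By (\ref{nest}), the variables $U_m\triangleq U[V_m,W_m]$ form a chain of auxiliaries. By (\ref{id}), we may define
\begin{equation}
\rho_m\triangleq I(U_m;V_m)-\iota(V_m)=I(U_m;W_m)-\iota(W_m)
\end{equation}
Then (\ref{a1}) and (\ref{a3}) hold. Also $\rho_m\ge0$, because $\iota(V_m)=I(U[V_m,\emptyset];V_m)\le I(U_m;V_m)$.

It remains to prove (\ref{a2}) for a channel $Y$ outside level $m$. We have
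\begin{align}
\iota(Y)-\iota(W_m)&\overset{1}{=}I(U[Y,W_m];Y)-I(U[Y,W_m];W_m)\nonumber\\
&\overset{2}{\ge}I(U_m;Y)-I(U_m;W_m)
\end{align}
where
\begin{enumerate}
\item This is (\ref{id}).
\item If $Y$ is on a higher level, then $V_m\preceq Y$ gives $U_m\to U[Y,W_m]\to X$, and we apply (\ref{mono}) with $W_m\preceq Y$. If $Y$ is on a lower level, then $Y\preceq V_m$ gives $U[Y,W_m]\to U_m\to X$, and we apply (\ref{mono}) with $Y\preceq W_m$.
\end{enumerate}
This is (\ref{a2}). Hence every vector (\ref{def}) satisfies (\ref{a1})--(\ref{a3}). The set of vectors satisfying these conditions is closed by Lemma \ref{compact} below, since $0\le\rho_m\le\ln|\mathcal X|$. It therefore contains $\mathcal I$, and the proof is complete.

\medskip
\emph{Proof of Theorem \ref{two}}: Let $\mathcal R$ be the set of $(\alpha,\beta)$ satisfying (\ref{b1})--(\ref{b3}) for some chain, with the input $X=X_T$. By Lemma \ref{compact}, $\mathcal R$ is closed and convex. It is also closed under increasing $\alpha$ and decreasing $\beta$. Thus, it suffices to show that
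\begin{equation}
\big((\iota(Y_k))_k,(\iota(Z_j))_j\big)\in\mathcal R\label{claim}
\end{equation}
We prove this for arbitrary $(F,X^n)$.

The identity (\ref{id}) supplies a different auxiliary for each pair $(k,j)$, and these do not form a chain. We therefore let the choice depend on a supporting hyperplane. By the separation theorem, (\ref{claim}) follows if, for all $\lambda_k\ge0$ and $\mu_j\ge0$, we find $(\alpha,\beta)\in\mathcal R$ with
\begin{equation}
\sum_{j=1}^J\mu_j\beta_j-\sum_{k=1}^K\lambda_k\alpha_k\ \ge\ \sum_{j=1}^J\mu_j\iota(Z_j)-\sum_{k=1}^K\lambda_k\iota(Y_k)\label{goal}
\end{equation}

Put $Y_0=Z_0=\emptyset$, and choose $\lambda_0,\mu_0\ge0$ such that $\sum_{k=0}^K\lambda_k=\sum_{j=0}^J\mu_j$. Lay intervals of lengths $\lambda_0,\dots,\lambda_K$ end to end, do the same with $\mu_0,\dots,\mu_J$, and record their overlaps from left to right. This gives a lattice path $(k_t,j_t)$, $t=1,\dots,K+J+1$, from $(0,0)$ to $(K,J)$, in which each step increases one index by one. It also gives weights $w_t\ge0$ with
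\begin{equation}
\sum_{t:\,k_t=k}w_t=\lambda_k,\qquad\sum_{t:\,j_t=j}w_t=\mu_j
\end{equation}
By (\ref{nest}), the variables $S_t\triangleq U[Y_{k_t},Z_{j_t}]$ form a chain of auxiliaries. By (\ref{id}), the right hand side of (\ref{goal}) equals
\begin{equation}
\sum_tw_t\big[I(S_t;Z_{j_t})-I(S_t;Y_{k_t})\big]\label{path}
\end{equation}

We now choose the layer rates. Let $\rho_1=0$ and
\begin{equation}
\rho_{t+1}=\rho_t+I(S_{t+1};Y_{k_t})-I(S_t;Y_{k_t})
\end{equation}
so that $\rho_t\ge0$ for all $t$. Define $g_k(t)=I(S_t;Y_k)-\rho_t$. By (\ref{mono}), the increment $g_k(t+1)-g_k(t)$ is nonnegative if $k_t\le k$ and nonpositive if $k_t\ge k$. Since $k_t$ is nondecreasing, $g_k$ attains its maximum at every $t$ with $k_t=k$. Set
\begin{equation}
\alpha_k=\max_tg_k(t),\qquad\beta_j=\max_{t:\,j_t=j}\big[I(S_t;Z_j)-\rho_t\big]
\end{equation}
Then $\alpha_0=\beta_0=0$, and for every $t$,
\begin{equation}
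\beta_{j_t}-\alpha_{k_t}\ge I(S_t;Z_{j_t})-I(S_t;Y_{k_t})
\end{equation}
Multiplying by $w_t$, summing over $t$ and using (\ref{path}), we obtain (\ref{goal}).

To see that $(\alpha,\beta)\in\mathcal R$, let $\tau_j$ attain the maximum that defines $\beta_j$, and put $U_j=S_{\tau_j}$. Since $\tau_1<\dots<\tau_J$, these variables form a chain. We have
\begin{equation}
\alpha_k\ge g_k(1)\ge0,\qquad\beta_j=I(U_j;Z_j)-\rho_{\tau_j},\qquad\alpha_k\ge I(U_j;Y_k)-\rho_{\tau_j}
\end{equation}
which imply (\ref{b1})--(\ref{b3}). This proves (\ref{claim}).

\medskip
\emph{Proof of Theorem \ref{bc}}: Given a code, take $F=M_0$. By Fano's inequality and the bounds on the link rates,
\begin{align}
R_0-o(1)&\le c_j+\tfrac1nI(M_0;Z_j^n)\le c_j+\iota(Z_j)\label{f1}\\
R_1-o(1)&\le d_k+\tfrac1nI(X^n;Y_k^n|M_0)=d_k+I(X;Y_k)-\iota(Y_k)\label{f2}\\
R_0+R_1-o(1)&\le d_k+\tfrac1nI(X^n;Y_k^n)\le d_k+I(X;Y_k)\label{f3}
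\end{align}
where we used $H(Z_j^n)\le nH(Z_j)$, $H(Y_k^n)\le nH(Y_k)$ and $H(Y_k^n|X^n)=nH(Y_k|X)$. Take the chain provided by (\ref{claim}). Then (\ref{f1}) and (\ref{b2}) give (\ref{c1}). The sum of (\ref{f1}) and (\ref{f2}), together with (\ref{b3}), gives (\ref{c2}). Inequality (\ref{f3}) is (\ref{c3}). By the cardinality bound (\ref{card}), we may pass to a limit and remove the $o(1)$ terms.

\medskip
It remains to prove the lemma used above.

\begin{Lem}\label{compact}
Fix the input distribution, $D$ channels and $L$. The set of arrays $(I(U_m;Y_s))_{m,s}$ over all chains $(U_1,\dots,U_L)$ is convex and compact, and every such array is attained by a chain satisfying (\ref{card}).
\end{Lem}

\emph{Proof}: Convexity follows by including an independent time-sharing variable in every $U_m$. By the Markov property, replacing $U_m$ by $(U_1,\dots,U_m)$ does not change the array. So we may write $U_m=(A_1,\dots,A_m)$.

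For $m=1,\dots,L$ in turn, fix a value of $(A_1,\dots,A_{m-1})$. Given this value, the distribution of $X$ and the entropies $H(Y_s|U_l)$, $l\ge m$, are averages over $A_m$ of at most $|\mathcal X|-1+LD$ functions. By Carath\'eodory's theorem, we can change the conditional law of $A_m$ to one with at most $|\mathcal X|+LD$ values and preserve all these averages. This preserves the whole array and proves (\ref{card}). Compactness follows by continuity. \hfill$\Box$

\section{The Counterexample}
We prove Theorem \ref{main}(b), beginning with three channels. Let $X=(X',X'')$ be uniform on $\{-1,1\}^2$, and let $0<\epsilon<1/5$.
\begin{itemize}
\item Channel $A$ has output in $\{-1,1\}$, with $E[A|X]=(3X'+X'')/4$.
\item Channel $B$ reveals $X'$ with probability $\epsilon$, reveals $X''$ with probability $\epsilon$, and reveals nothing otherwise. Its output indicates which case occurred.
\item Channel $C$ is the same as $B$, except that it reveals $X'$ with probability $4\epsilon$.
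\end{itemize}
Clearly $B\preceq C$. We will show that, for small $\epsilon$, the inequality
\begin{equation}
\iota(B)\le\epsilon\,\iota(A)+(1-\epsilon)\,\iota(C)\label{ineq}
\end{equation}
holds on $\mathcal L_q$ but fails on $\mathcal I$.

Let $\varphi(x)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)$, so that $x^2/2\le\varphi(x)\le x^2$ on $[-1,1]$. If $S$ is uniform on $\{-1,1\}$, then
\begin{equation}
I(U;S)=E\,\varphi(E[S|U])\label{phi}
\end{equation}

\emph{The inequality holds on $\mathcal L_q$}: The two weights in (\ref{ineq}) add up to one. By considering a layer that attains the maximum for $B$ in (\ref{layer}), it is therefore enough to prove
\begin{equation}
I(U;B^q)\le\epsilon I(U;A^q)+(1-\epsilon)I(U;C^q)\label{qineq}
\end{equation}
for every auxiliary $U$ of $X^q$.

A \emph{pattern} is a nonzero vector $\sigma\in\{0,1,2\}^q$. It selects $X_i'$ where $\sigma_i=1$ and $X_i''$ where $\sigma_i=2$. Let $|\sigma|$ be the number of its nonzero entries and $\nu(\sigma)$ the number of its ones. Let $J_\sigma$ be the mutual information between $U$ and the selected bits, and let $m_\sigma$ be the conditional mean of their product given $U$. Define
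\begin{equation}
G_0=\sum_{\nu(\sigma)=0}\epsilon^{|\sigma|}J_\sigma,\qquad G_1=\sum_{\nu(\sigma)\ge1}\epsilon^{|\sigma|}J_\sigma
\end{equation}
Averaging over the pattern revealed by the channel, we have
\begin{equation}
I(U;B^q)\le G_0+G_1,\qquad I(U;C^q)\ge(1-5\epsilon)^q(G_0+4G_1)\label{BC}
\end{equation}

We next bound $G_0$. Let $\nu(\sigma)=0$. Relative entropy is at most the $\chi^2$ divergence, so Parseval's identity gives
\begin{equation}
J_\sigma\le\sum_\tau E\,m_\tau^2
\end{equation}
where $\tau$ ranges over the patterns obtained from $\sigma$ by setting some entries to zero, including $\sigma$ itself. Let $\tau$ have support $Q$, and put $a_Q=E[\prod_{i\in Q}A_i|U]$. Expanding $\prod_{i\in Q}(3X_i'+X_i'')$, we obtain
\begin{equation}
m_\tau=4^{|Q|}a_Q-\sum_\pi3^{\nu(\pi)}m_\pi
\end{equation}
where $\pi$ ranges over the patterns with support $Q$ and $\nu(\pi)\ge1$. By (\ref{phi}) and data processing, $E\,a_Q^2\le2I(U;A^q)$ and $E\,m_\pi^2\le2J_\pi$. Also, $\epsilon^{|\sigma|}\le\epsilon^{|\pi|}\le\epsilon$. By the Cauchy--Schwarz inequality, there is thus a constant $\kappa$, depending only on $q$, such that
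\begin{equation}
G_0\le\kappa\big(\epsilon I(U;A^q)+G_1\big)\label{G}
\end{equation}

Put $\theta=(1-\epsilon)(1-5\epsilon)^q$, and fix $\epsilon$ so small that $\theta\ge1/2$ and $\kappa(1-\theta)\le1$. By (\ref{BC}) and (\ref{G}), the right hand side of (\ref{qineq}) minus its left hand side is at least
\begin{equation}
\epsilon I(U;A^q)+(4\theta-1)G_1-(1-\theta)G_0\ \ge\ (4\theta-2)G_1\ \ge\ 0
\end{equation}

\emph{The inequality fails on $\mathcal I$}: Let $x=1/(3^n+1)$, and let $F\in\{-1,1\}$ be generated from $X^n$ with
\begin{equation}
E[F|X^n]=(1-x)\prod_{i=1}^nX_i''-x\prod_{i=1}^nX_i'
\end{equation}
Then $F$ is uniform. We have $E[F\prod_{i\in Q}A_i]=0$ for every proper subset $Q$ of $\{1,\dots,n\}$, and
\begin{equation}
E\Big[F\prod_{i=1}^nA_i\Big]=\frac{(1-x)-3^nx}{4^n}=0
\end{equation}
Since $A^n$ is uniform, it follows that $I(F;A^n)=0$.

The outputs of $B$ and $C$ carry information about $F$ only when all $n$ letters reveal the same component. By (\ref{phi}),
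\begin{equation}
I(F;B^n)=\epsilon^n\big[\varphi(1-x)+\varphi(x)\big],\qquad I(F;C^n)=\epsilon^n\big[\varphi(1-x)+4^n\varphi(x)\big]
\end{equation}
As $n\to\infty$, we have $4^n\varphi(x)\le(4/9)^n\to0$ and $\varphi(1-x)\to\ln2$. Hence $I(F;B^n)>(1-\epsilon)I(F;C^n)$ for large $n$. By Lemma \ref{random}, a vector in $\mathcal I$ violates (\ref{ineq}).

\emph{General orders}: If $\Pi$ is not a ladder, then some element $s_1$ is incomparable with two distinct elements $s_2$ and $s_3$. Label them so that $s_3\not\le s_2$. Let $Y_s$ have two conditionally independent components.
\begin{itemize}
\item The first is $A$ if $s_1\le s$, and is constant otherwise.
\item The second is $C$ if $s_3\le s$, is $B$ if $s_2\le s$ and $s_3\not\le s$, and is constant otherwise.
\end{itemize}
These channels are ordered by $\Pi$, and $(Y_{s_1},Y_{s_2},Y_{s_3})=(A,B,C)$. Thus (\ref{ineq}) again separates $\mathcal L_q$ from $\mathcal I$, which completes the proof.

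\section{Remarks}
\begin{enumerate}
\item We do not solve the problem for three arbitrary channels. Theorem \ref{main}(b) rules out the layered formula with any fixed number of letters, but it does not rule out a formula of a different kind. The counterexample with $q=1$ also shows that Theorem \ref{two} becomes false if the channels $Y_k$ need not form a chain: take them to be $A$ and $C$, and take $Z_1=B$.

\item The two-channel theorem of \cite[Chapter 15]{CKbook} and \cite{OPEC} concerns the ladder with levels $\{Y,Z\}$ and $\{X\}$. For an arbitrary memoryless source $(X,Y,Z)$, the levels
\begin{equation}
\{Y,Z\},\qquad\{(Y,Z)\},\qquad\{X\}
\end{equation}
also form a ladder. Thus, Theorem \ref{main} characterizes $H(Y^n,Z^n|f)$ jointly with the three classical quantities. For any subcollection $S$ of $(X,Y,Z)$, we have $H(f,S^n)=nH(S)+H(f)-I(f;S^n)$, and $I(f;S^n)=H(f)$ if $S$ contains $X$. Therefore, we obtain the entire region of normalized entropy vectors of $(f(X^n),X^n,Y^n,Z^n)$.

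\item The achievability uses standard superposition and binning, in the spirit of \cite{OPEC} and \cite{YAG}, and no novelty is claimed for it. The auxiliary $U[V,W]$ and the identity (\ref{id}) are from \cite{KMimages,CKconf}. Comparisons of the type (\ref{mono}) are common in converses for ordered broadcast channels, e.g., \cite{NEG,SV}. Nair and Yazdanpanah \cite{NY} earlier used a multi-letter improvement to show that superposition coding is suboptimal for a three-receiver broadcast channel. To our knowledge, the classification in Theorem \ref{main}, the path argument for Theorem \ref{two}, and the family of examples in Section 4 are new.

\item For $J=K=1$ and no links, Theorem \ref{bc} is the theorem of K\"orner and Marton \cite{KMbc}. The decoder at $Z_j$ uses the indirect decoding of Nair and El Gamal \cite{NEG}. The capacity results for more receivers in \cite{NEG,SV} assume less noisy or more capable relations among the receivers. Without links, our problem would reduce to the two weakest receivers $Y_1$ and $Z_1$. With links, the receivers within a group need not be comparable, and this reduction is no longer available.

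\item Bandemer and El Gamal \cite{BEG} asked for the largest rate $R$ to a receiver $Y$ under disturbance constraints $\limsup\frac1nI(X^n;Z_j^n)\le\Delta_j$, $j=1,\dots,J$. They solved the case $J=1$, and some cases of $J=2$ for deterministic channels, including degraded side receivers. For any $J$, any $Y$ and any noisy chain $Z_1\preceq\cdots\preceq Z_J$, the closure of the achievable region is given by
\begin{equation}
R\le I(X;Y),\quad\Delta_j\ge I(X;Z_j|U_j),\quad R-\Delta_j\le I(X;Y|U_j)-I(X;Z_j|U_j)
\end{equation}
for all $j$, over all input distributions and chains $(U_1,\dots,U_J)$.

For the converse, take $F$ constant. Then $\frac1nI(X^n;Z_j^n)=I(X;Z_j)-\iota(Z_j)$ and $R\le I(X;Y)-\iota(Y)+o(1)$, and we apply (\ref{claim}).

For the achievability, use the broadcast code of Section 2 without $M_0$ and without links, with
\begin{equation}
\rho_j=\min_{l\ge j}\big[\Delta_l-I(X;Z_l|U_l)\big]
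\end{equation}
After a slight decrease of $R$, condition (\ref{e2}) holds with $R_1=R$ and $d_k=0$. Fix a codebook for which decoding is correct and the transmitted codewords are typical with high probability. Conditioning on the first $j$ labels gives $H(Z_j^n)\le n\rho_j+O(1)+nH(Z_{j,T}|U_{j,T})$, where $U_{j,T}$ is the $T$-th letter of the transmitted $u_j^n$. By typicality, the disturbance at $Z_j$ exceeds $\rho_j+I(X;Z_j|U_j)\le\Delta_j$ by an arbitrarily small amount at most.
\end{enumerate}

\end{document}
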